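\documentclass{amsart}
\usepackage{amssymb}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\cH{\mathcal H}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}
\title[Reactive--diffusive boundary conditions: a short proof]
{A short proof of well--posedness for the heat equation with
reactive--diffusive dynamical boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of V\'azquez and Vitillaro on the problem
$$\begin{cases}
u_t-\Delta u=0 &\text{in $(0,\infty)\times\Omega$,}\\
u_t=ku_\nu+l\Delta_\Gamma u\quad &\text{on $(0,\infty)\times\Gamma$,}\\
u(0,\cdot)=u_0 &\text{in $\Omega$,}
\end{cases}$$
where $\Omega\subset\R^N$ is a smooth bounded domain with boundary $\Gamma$,
$l>0$, and $k$ has either sign. The theorem says that the solutions form an
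analytic quasi--contractive semigroup on the space of $H^1(\Omega)$ functions
with trace in $H^1(\Gamma)$, and are smooth for $t>0$. We derive it from a
single estimate, which follows from the identities of Green and Rellich and
gives an explicit growth rate. Existence and regularity of every order then
come from one application of the Fredholm alternative.
\end{abstract}

\maketitle

\section{\bf Introduction and main results}\label{intro}

\noindent We consider the heat equation with a dynamical boundary condition,
\begin{equation}\label{P}
\begin{cases}
u_t-\Delta u=0 &\text{in $(0,\infty)\times\Omega$,}\\
u_t=ku_\nu+l\Delta_\Gamma u\quad &\text{on $(0,\infty)\times\Gamma$,}\\
u(0,\cdot)=u_0 &\text{in $\Omega$.}
\end{cases}
\end{equation}
Throughout, $\Omega\subset\R^N$, $N\ge2$, is a bounded domain of class
$C^\infty$. Its boundary $\Gamma$ has outer unit normal $\nu$ and
Laplace--Beltrami operator $\Delta_\Gamma$. The constants $k\in\R$ and $l>0$
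are fixed, and functions take complex values.

The difficulty lies in the sign of $k$. For $k<0$, the dissipative case, the
problem is governed by a self--adjoint operator in
$L^2(\Omega)\times L^2(\Gamma)$, with weight $-1/k$ on $\Gamma$; see for
instance \cite{MMS}. For $k>0$, the reactive case, this weight is negative and
the usual energy is indefinite. If moreover $l=0$, the problem is ill--posed
\cite{BBR,VV08}. V\'azquez and Vitillaro \cite{VV} discovered that any $l>0$
restores well--posedness. They work in
$$H=\{u\in H^1(\Omega): u_{|\Gamma}\in H^1(\Gamma)\},$$
with the Hilbert norm given by
\begin{equation}\label{norm}
\|u\|_H^2=\|\nabla u\|_{L^2(\Omega)}^2+\|\nabla_\Gamma u\|_{L^2(\Gamma)}^2
+\|u\|_{L^2(\Gamma)}^2,
\end{equation}
where $\nabla_\Gamma$ is the tangential gradient. Our purpose is to give a
short proof of their main result \cite[Theorem~1]{VV}, which reads as follows.

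\begin{thm}\label{theorem1}
Let $u_0\in H$. Problem \eqref{P} has exactly one solution in the class
\begin{equation}\label{class}
\begin{gathered}
u\in C([0,\infty);H^1(\Omega))\cap C^1((0,\infty);H^1(\Omega))\cap
C((0,\infty);H^3(\Omega)),\\
u_{|\Gamma}\in C([0,\infty);H^1(\Gamma))\cap C^1((0,\infty);H^1(\Gamma))\cap
C((0,\infty);H^3(\Gamma)).
\end{gathered}
\end{equation}
With a constant $\lambda_0=\lambda_0(\Omega,k,l)>0$, given in \eqref{lambda0}
below, it satisfies
\begin{equation}\label{growth}
\|u(t)\|_H^2\le e^{2\lambda_0t}\|u_0\|_H^2\qquad\text{for all $t\ge0$.}
\end{equation}
The maps $u_0\mapsto u(t)$ form an analytic quasi--contractive semigroup in
$H$, and $u\in C^\infty((0,\infty)\times\overline\Omega)$.
\end{thm}

Section~\ref{final} comments on a misprint in the way \eqref{growth} is
displayed in the arXiv version of \cite{VV}. A few more lines give regularity
up to $t=0$, which is \cite[Theorem~2]{VV}.

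\begin{thm}\label{theorem2}
Let $n\ge1$, and let $u_0\in H^{2n+1}(\Omega)$ have trace in $H^{2n+1}(\Gamma)$
and satisfy
\begin{equation}\label{compat}
(\Delta^iu_0)_{|\Gamma}=k(\Delta^{i-1}u_0)_\nu
+l\Delta_\Gamma\big((\Delta^{i-1}u_0)_{|\Gamma}\big),\qquad i=1,\dots,n.
\end{equation}
Then, for $j=0,\dots,n$,
$$u\in C^{n-j}([0,\infty);H^{2j+1}(\Omega)),\qquad
u_{|\Gamma}\in C^{n-j}([0,\infty);H^{2j+1}(\Gamma)).$$
If the hypotheses hold for every $n$, then
$u\in C^\infty([0,\infty)\times\overline\Omega)$.
\end{thm}

As in \cite{VV}, both theorems are reached through the resolvent problem
\begin{equation}\label{Plambda}
\begin{cases}
\lambda u-\Delta u=h &\text{in $\Omega$,}\\
\lambda u-l\Delta_\Gamma u-ku_\nu=h\quad &\text{on $\Gamma$.}
\end{cases}
\end{equation}
In \cite{VV} it is solved by the Lax--Milgram theorem, applied to a form with
nine terms on a subspace of $H^2(\Omega)\times H^2(\Gamma)$. Coercivity is
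proved there by $H^2$ estimates and interpolation. Returning from the form to
\eqref{Plambda} requires an auxiliary boundary equation involving the
Dirichlet--to--Neumann operator, and regularity is gained by alternating
between $\Omega$ and $\Gamma$. We replace all of this by two observations.

The first is that one should use the boundary condition to eliminate
$\Delta_\Gamma u$ from the energy identity in $H$. What remains is two negative
squares and one cross term, and Rellich's identity bounds the cross term by
exactly the quantities at hand. The a priori estimate thus needs only the
divergence theorem. The second is that this estimate is needed only on the
domain of the generator. Indeed, for $k=0$ the two equations in \eqref{Plambda}
can be solved one after the other, and $ku_\nu$ is a compact perturbation. So
uniqueness implies existence, in Sobolev spaces of all orders at once.

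We keep from \cite{VV} the norm \eqref{norm}, the generator, and the plan of
proving that the latter is sectorial in this norm. The idea of treating $u_\nu$
as a perturbation of the problem with $k=0$ is also known. Maniar, Meyries and
Schnaubelt \cite[Proposition~2.1]{MMS} use it in the dissipative case, through
a contraction in $H^{7/4}(\Omega)$ based on resolvent estimates for large
$\lambda$. Guidetti \cite{G} uses it in H\"older spaces, for an arbitrary first
order boundary operator, and Binz and Engel \cite{BE} in an abstract setting
designed for spaces of continuous functions. For the $L^p$ theory see
\cite{DPZ,GGGR}. These results concern either the other sign of $k$ or other
spaces, and we use none of them. The Fredholm alternative has been applied to
stationary problems of this kind in \cite{BDHV,GGGRW}. Rellich's identity
\cite{R} is the classical tool for comparing normal and tangential derivatives;
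see \cite[Chapter~5]{Ne}. What we contribute is the short proof of the estimate
(Lemma~\ref{key}) and the reduction of the whole theorem to it.

Section~\ref{prelim} lists the textbook facts we need and proves Rellich's
inequality. Section~\ref{elliptic} contains the estimate and the solution of
\eqref{Plambda}. The two theorems are proved in Section~\ref{parabolic}, and
Section~\ref{final} collects some remarks.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Preliminaries and functional setting}\label{prelim}

\noindent{\bf Notation and spaces.} The norms of $L^2(\Omega)$ and
$L^2(\Gamma)$ are written $\|\cdot\|_2$ and $\|\cdot\|_{2,\Gamma}$, and the
trace symbol is often omitted. For integers $m\ge1$ we set
$$\cH^m=\{u\in H^m(\Omega):u_{|\Gamma}\in H^m(\Gamma)\}.$$
This is a Hilbert space, since $u\mapsto(u,u_{|\Gamma})$ identifies it with a
closed subspace of $H^m(\Omega)\times H^m(\Gamma)$. On $H=\cH^1$ the norm
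\eqref{norm} is equivalent to the product norm. Indeed, the divergence theorem
gives
$$N\|u\|_2^2=\int_\Gamma|u|^2\,x\cdot\nu-2\Re\int_\Omega\bar u\;x\cdot\nabla u,$$
so that $\|u\|_2\le C(\|u\|_{2,\Gamma}+\|\nabla u\|_2)$. By Green's formulas in
$\Omega$ and on $\Gamma$, the scalar product of \eqref{norm} satisfies
\begin{equation}\label{green}
(f,u)_H=-\int_\Omega f\,\overline{\Delta u}
+\int_\Gamma f\,\overline{(u_\nu-\Delta_\Gamma u+u)},
\qquad f\in H,\ u\in\cH^2.
\end{equation}

\medskip
\noindent{\bf Elliptic operators.} Let $\lambda>0$ and let $m\ge1$ be an
integer. We use three standard facts; see \cite[Chapters~1--2]{LM} and
\cite[Chapters~4--5]{T}.
\begin{itemize}
\item[(E1)] The operator $\lambda-l\Delta_\Gamma$ is an isomorphism of
$H^{m+2}(\Gamma)$ onto $H^m(\Gamma)$.
\item[(E2)] The map $u\mapsto(\lambda u-\Delta u,u_{|\Gamma})$ is an
isomorphism of $H^{m+2}(\Omega)$ onto $H^m(\Omega)\times H^{m+3/2}(\Gamma)$.
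\item[(E3)] The map $u\mapsto u_\nu$ is bounded from $H^{m+2}(\Omega)$ to
$H^{m+1/2}(\Gamma)$, hence compact from $H^{m+2}(\Omega)$ to $H^m(\Gamma)$.
\end{itemize}

\medskip
\noindent{\bf Analytic semigroups.} We use the generation theorem for
$m$--sectorial operators in the following form; see
\cite[\S V.3.10 and Theorem~IX.1.24]{K}.
\begin{itemize}
\item[(S)] Let $A$ be a linear operator in a complex Hilbert space $X$, and let
$\omega\in\R$. Suppose that $\lambda-A$ is onto for all $\lambda>\omega$ and
that
$$\Re(Au,u)+|\Im(Au,u)|\le\omega\|u\|^2\qquad\text{for all $u\in D(A)$.}$$
Then $A$ is densely defined and generates a strongly continuous analytic
semigroup $S(t)$, with $\|S(t)\|\le e^{\omega t}$ for $t\ge0$. In particular,
for $u_0\in X$ the function $u(t)=S(t)u_0$ lies in
$C([0,\infty);X)\cap C^\infty((0,\infty);X)$, and for $t>0$ one has
$u(t)\in D(A)$ and $u'(t)=Au(t)$.
\end{itemize}

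\medskip
\noindent{\bf Rellich's inequality.} We prove this classical estimate in the
form we need.

\begin{lem}\label{rellich}
There is $C_1=C_1(\Omega)\ge1$ such that, for all $u\in H^2(\Omega)$,
$$\|u_\nu\|_{2,\Gamma}^2+\|u\|_{2,\Gamma}^2\le
2\|\Delta u\|_2\|u\|_H+C_1\|u\|_H^2.$$
\end{lem}

\begin{proof}
Both sides are continuous on $H^2(\Omega)$, so we may assume
$u\in C^\infty(\overline\Omega)$. Fix $\xi\in C^\infty(\overline\Omega;\R^N)$
with $\xi=\nu$ on $\Gamma$ and $|\xi|\le1$, for example by cutting off the
gradient of the signed distance to $\Gamma$. Let
$$F=2\Re\big[(\xi\cdot\nabla\bar u)\nabla u\big]-|\nabla u|^2\xi.$$
On $\Gamma$ we have
$F\cdot\nu=2|u_\nu|^2-|\nabla u|^2=|u_\nu|^2-|\nabla_\Gamma u|^2$. In $\dv F$
the terms $\pm\,\xi\cdot\nabla|\nabla u|^2$ cancel, which leaves
\begin{align*}
\dv F&=2\Re\big[(\xi\cdot\nabla\bar u)\Delta u\big]
+2\Re\sum_{i,j}\partial_i\xi_j\,\partial_j\bar u\,\partial_iu
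-|\nabla u|^2\dv\xi\\
&\le2|\Delta u|\,|\nabla u|+C_1|\nabla u|^2,
\end{align*}
with $C_1\ge1$ depending only on $\xi$. By the divergence theorem,
$$\|u_\nu\|_{2,\Gamma}^2\le2\|\Delta u\|_2\|\nabla u\|_2+C_1\|\nabla u\|_2^2
+\|\nabla_\Gamma u\|_{2,\Gamma}^2.$$
Now add $\|u\|_{2,\Gamma}^2$ to both sides.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Elliptic theory}\label{elliptic}

\noindent Define the operator $A$ in $H$ by
$$Au=\Delta u,\qquad
D(A)=\{u\in\cH^3:(\Delta u)_{|\Gamma}=ku_\nu+l\Delta_\Gamma u\}.$$
It takes values in $H$, because $ku_\nu+l\Delta_\Gamma u\in H^1(\Gamma)$ for
$u\in\cH^3$. Comparing the trace of the first equation in \eqref{Plambda} with
the second, we see that for $h\in H$ and $u\in\cH^3$
\begin{equation}\label{equiv}
\text{$u$ solves \eqref{Plambda}}\iff
u\in D(A)\ \text{ and }\ \lambda u-Au=h.
\end{equation}
With $C_1$ from Lemma~\ref{rellich}, we set
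\begin{equation}\label{lambda0}
M=\frac{(k+l)^2+l^2}{2l},\qquad\lambda_0=M^2+C_1M.
\end{equation}

\begin{thm}\label{theorem3}
For real $\lambda>\lambda_0$ the operator $\lambda-A:D(A)\to H$ is bijective.
Its inverse is bounded from $\cH^m$ to $\cH^{m+2}$ for every integer $m\ge1$.
\end{thm}

The proof rests on the following estimate, which will also give analyticity,
uniqueness and \eqref{growth}.

\begin{lem}\label{key}
For all $u\in D(A)$,
$$\Re(Au,u)_H+|\Im(Au,u)_H|\le\lambda_0\|u\|_H^2.$$
\end{lem}

\begin{proof}
Let $f=Au=\Delta u$. On $\Gamma$ we have $-\Delta_\Gamma u=(ku_\nu-f)/l$, so
\eqref{green} becomes
\begin{equation}\label{identity}
(Au,u)_H=-\|f\|_2^2-\frac1l\|f\|_{2,\Gamma}^2+\int_\Gamma f\bar g,
\qquad g=\Big(1+\frac kl\Big)u_\nu+u.
\end{equation}
Only the last term can fail to be real. Since $\Re z+|\Im z|\le\sqrt2\,|z|$ for
$z\in\C$,
\begin{align*}
\Re(Au,u)_H+|\Im(Au,u)_H|
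&\le-\|f\|_2^2-\tfrac1l\|f\|_{2,\Gamma}^2
   +\sqrt2\,\|f\|_{2,\Gamma}\|g\|_{2,\Gamma}\\
&\le-\|f\|_2^2+\tfrac l2\|g\|_{2,\Gamma}^2\\
&\le-\|f\|_2^2+M\big(\|u_\nu\|_{2,\Gamma}^2+\|u\|_{2,\Gamma}^2\big)\\
&\le-\|f\|_2^2+2M\|f\|_2\|u\|_H+C_1M\|u\|_H^2\\
&\le(M^2+C_1M)\|u\|_H^2.
\end{align*}
The second and fifth lines use $2ab\le a^2+b^2$, the third is the
Cauchy--Schwarz inequality in $\C^2$, and the fourth is Lemma~\ref{rellich}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{theorem3}]
If $Au=\lambda u$, Lemma~\ref{key} gives
$\lambda\|u\|_H^2\le\lambda_0\|u\|_H^2$, so $u=0$. Thus $\lambda-A$ is
injective.

Fix $m\ge1$. We allow unrelated data in the two equations of \eqref{Plambda},
that is, we consider the bounded operator
$$T_k:\cH^{m+2}\to H^m(\Omega)\times H^m(\Gamma),\qquad
T_ku=(\lambda u-\Delta u,\ \lambda u-l\Delta_\Gamma u-ku_\nu).$$
The operator $T_0$ is an isomorphism. Indeed, in the system
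$T_0u=(\varphi,\psi)$ the second equation determines
$u_{|\Gamma}\in H^{m+2}(\Gamma)$ by (E1), and then the first determines
$u\in H^{m+2}(\Omega)$ by (E2). The difference $T_k-T_0$ is compact by (E3).
Finally $T_k$ is injective, since $\ker T_k\subset\ker(\lambda-A)$ by
\eqref{equiv}. By the Fredholm alternative, $T_k$ is an isomorphism.

For $h\in\cH^m$ the function $u=T_k^{-1}(h,h_{|\Gamma})$ therefore satisfies
$\|u\|_{\cH^{m+2}}\le C\|h\|_{\cH^m}$, and by \eqref{equiv} it lies in $D(A)$
and solves $\lambda u-Au=h$. The case $m=1$ shows that $\lambda-A$ is onto.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Analysis of Problem \eqref{P}}\label{parabolic}

\noindent The trace is bounded on $H^1(\Omega)$, so it commutes with
$\partial_t$. Hence \eqref{class} means that
$$u\in C([0,\infty);H)\cap C^1((0,\infty);H)\cap C((0,\infty);\cH^3),$$
and, as in \eqref{equiv}, such a function solves \eqref{P} if and only if
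\begin{equation}\label{ACP}
u(t)\in D(A)\ \text{ and }\ u'(t)=Au(t)\quad\text{for $t>0$},\qquad u(0)=u_0.
\end{equation}

\begin{proof}[\bf Proof of Theorem~\ref{theorem1}]
By Lemma~\ref{key}, Theorem~\ref{theorem3} and (S), the operator $A$ generates
an analytic semigroup $S(t)$ in $H$ with $\|S(t)\|\le e^{\lambda_0t}$. So
$u(t)=S(t)u_0$ belongs to $C([0,\infty);H)\cap C^\infty((0,\infty);H)$ and
satisfies \eqref{ACP} and \eqref{growth}.

Fix $\lambda>\lambda_0$ and write the equation as
\begin{equation}\label{lift}
u=(\lambda-A)^{-1}(\lambda u-u').
\end{equation}
By Theorem~\ref{theorem3}, if $u\in C^\infty((0,\infty);\cH^m)$ then
$u\in C^\infty((0,\infty);\cH^{m+2})$. Starting from $m=1$, we obtain
$u\in C^\infty((0,\infty);\cH^m)$ for all $m$. This gives \eqref{class} and, by
Sobolev embedding, $u\in C^\infty((0,\infty)\times\overline\Omega)$.

If $w$ is the difference of two solutions in the class \eqref{class}, then
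\eqref{ACP} and Lemma~\ref{key} give
$\frac d{dt}\|w\|_H^2=2\Re(Aw,w)_H\le2\lambda_0\|w\|_H^2$ for $t>0$. Since
$\|w(t)\|_H\to0$ as $t\to0^+$, it follows that $w=0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{theorem2}]
Let $1\le i\le n$ and suppose that $\Delta^{i-1}u_0\in\cH^{2(n-i)+3}$, as is
the case for $i=1$. Then \eqref{compat} shows that $\Delta^{i-1}u_0\in D(A)$
and, together with (E3), that $\Delta^iu_0\in\cH^{2(n-i)+1}$. By induction
$u_0\in D(A^n)$. Hence $u\in C^n([0,\infty);H)$, with
$u^{(i)}(t)=S(t)A^iu_0$, and \eqref{lift} holds for all $t\ge0$. Each use of
\eqref{lift} trades one time derivative for two space derivatives, so
$u\in C^{n-j}([0,\infty);\cH^{2j+1})$ for $j=0,\dots,n$. The last assertion
follows by Sobolev embedding.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Final remarks}\label{final}

\renewcommand{\labelenumi}{\bf\arabic{enumi}.}
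\begin{enumerate}
\item The sign of $k$ was never used. In the estimate, the hypothesis $l>0$
supplies the second negative square in \eqref{identity}. For fixed $k>0$,
formula \eqref{lambda0} gives $\lambda_0=O(l^{-2})$ as $l\to0^+$; we do not
claim that this order is optimal. The constant of \cite{VV} also depends on $k$
and $l$ (see Theorems~3 and~4 there), and by \cite[Remark~2]{VV} no admissible
constant stays bounded in this limit.

\item Estimate \eqref{growth} is the one proved in \cite[Theorem~4]{VV}. In the
statement of Theorem~1 in the arXiv version of \cite{VV} a pair of parentheses
is missing, so that $e^{2\lambda_0t}$ multiplies only $\|\nabla u_0\|_2^2$.
Read literally, that inequality is false for $k\ne0$. Indeed, applied to the
solutions $u+c$ with $c\in\C$ arbitrary, it would force $\int_\Gamma u(t)$ to
be constant for every solution $u$. Now let $\rho$ be the signed distance to
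$\Gamma$, negative in $\Omega$, and take $u_0\in C^\infty(\overline\Omega)$
equal to $\rho+\frac12(k-\Delta\rho)\rho^2$ near $\Gamma$. On $\Gamma$ we have
$u_0=0$, $(u_0)_\nu=1$ and $\Delta u_0=k$. So $u_0\in D(A)$, and the derivative
of $\int_\Gamma u(t)$ at $t=0$ is $k|\Gamma|\ne0$.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BBR}
C.~Bandle, J.~von Below, and W.~Reichel, \emph{Parabolic problems with
dynamical boundary conditions: eigenvalue expansions and blow up}, Rend. Lincei
Mat. Appl. \textbf{17} (2006), 35--67.

\bibitem{BE}
T.~Binz and K.-J. Engel, \emph{Operators with Wentzell boundary conditions and
the Dirichlet-to-Neumann operator}, Math. Nachr. \textbf{292} (2019), 733--746;
arXiv:1801.05261.

\bibitem{BDHV}
V.~Bonnaillie-No\"el, M.~Dambrine, F.~H\'erau, and G.~Vial, \emph{On
generalized Ventcel's type boundary conditions for Laplace operator in a
bounded domain}, SIAM J. Math. Anal. \textbf{42} (2010), 931--945.

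\bibitem{DPZ}
R.~Denk, J.~Pr\"uss, and R.~Zacher, \emph{Maximal $L_p$-regularity of parabolic
problems with boundary dynamics of relaxation type}, J. Funct. Anal.
\textbf{255} (2008), 3149--3187.

\bibitem{GGGRW}
C.~G. Gal, G.~R. Goldstein, J.~A. Goldstein, S.~Romanelli, and M.~Warma,
\emph{Fredholm alternative, semilinear elliptic problems, and Wentzell boundary
conditions}, arXiv:1311.3134.

\bibitem{GGGR}
G.~R. Goldstein, J.~A. Goldstein, D.~Guidetti, and S.~Romanelli, \emph{Maximal
regularity, analytic semigroups, and dynamic and general Wentzell boundary
conditions with a diffusion term on the boundary}, Ann. Mat. Pura Appl.
\textbf{199} (2020), 127--146.

\bibitem{G}
D.~Guidetti, \emph{Parabolic problems with general Wentzell boundary conditions
and diffusion on the boundary}, arXiv:1504.05363.

\bibitem{K}
T.~Kato, \emph{Perturbation theory for linear operators}, second ed.,
Springer-Verlag, Berlin, 1976.

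\bibitem{LM}
J.-L. Lions and E.~Magenes, \emph{Non-homogeneous boundary value problems and
applications. Vol.~I}, Springer-Verlag, New York, 1972.

\bibitem{MMS}
L.~Maniar, M.~Meyries, and R.~Schnaubelt, \emph{Null controllability for
parabolic equations with dynamic boundary conditions of reactive-diffusive
type}, arXiv:1311.0761.

\bibitem{Ne}
J.~Ne\v cas, \emph{Les m\'ethodes directes en th\'eorie des \'equations
elliptiques}, Masson, Paris, 1967.

\bibitem{R}
F.~Rellich, \emph{Darstellung der Eigenwerte von $\Delta u+\lambda u=0$ durch
ein Randintegral}, Math. Z. \textbf{46} (1940), 635--636.

\bibitem{T}
M.~E. Taylor, \emph{Partial differential equations I. Basic theory},
Springer-Verlag, New York, 1996.

\bibitem{VV08}
J.~L. V\'azquez and E.~Vitillaro, \emph{Heat equation with dynamical boundary
conditions of reactive type}, Comm. Partial Differential Equations \textbf{33}
(2008), 561--612.

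\bibitem{VV}
J.~L. V\'azquez and E.~Vitillaro, \emph{Heat equation with dynamical boundary
conditions of reactive--diffusive type}, J. Differential Equations \textbf{250}
(2011), 2143--2161; arXiv:1001.3642. Numbering refers to the arXiv version.

\end{thebibliography}

\end{document}
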